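\documentclass{amsart}
\usepackage{amssymb}
\usepackage[round]{natbib}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title[A Universal Prophet Inequality]{A Universal Prophet Inequality for the Sequential Selection of Subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Independent identically distributed observations arrive one at a time, and one wants to select a long subsequence with a prescribed property. We assume only that the property is inherited by subsequences. We show that a prophet outperforms an optimal sequential chooser by a factor of at most $e$, in the sense of a long-run geometric mean in which the sample size $n$ has weight $1/n$. The constant is best possible: the limits that the prophet ratio can have are exactly the points of $[1,e]$. The source of the bound is an inequality between different horizons, and for a wide range of growth rates this inequality determines the largest value the prophet can have. The results extend to random graphs and hypergraphs.
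\end{abstract}

\maketitle

\section{Introduction}

By a celebrated theorem of \citet{LS} and \citet{VK}, the longest increasing subsequence of $n$ independent observations from a continuous distribution has mean length asymptotic to $2n^{1/2}$. \citet{SS} asked what remains when each observation must be kept or discarded on arrival, and their answer was $(2n)^{1/2}$. Foresight is therefore worth a factor of $\sqrt2$. Thirty years later, \citet{AS} met the same factor for unimodal subsequences, where the off-line mean is asymptotic to $2(2n)^{1/2}$ \citep{St} and the on-line mean to $2n^{1/2}$.

Other problems have other constants. The factor is $1$ for uniform observations under a sum constraint \citep{CFW}, and it is $2$ for cliques in a random graph \citep{GM}. The monotone problem has also been carried to higher dimensions \citep{BG} and analyzed to much finer precision \citep{ANS,GS}. Each of these investigations depends on the special structure of its problem.

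What the problems have in common is that a subsequence of an acceptable sequence is again acceptable. Does this fact alone limit the value of foresight?

The general theory of prophet inequalities seems to say that it does not. Constant factors are available for matroids \citep{KW}, but for an arbitrary downward-closed constraint with unit rewards the worst ratio has order $\log n/\log\log n$. The lower bound comes from a construction of \citet{BIK}. \citet{Ru} proved an upper bound of $O(\log n)$, and \citet{Zh} recently closed the gap. One can see the difficulty even with identically distributed observations. If they are uniform on $\{1,\ldots,n\}$ and the selected subsequence must be constant, then the prophet obtains about $\log n/\log\log n$ terms, while the chooser obtains fewer than two on average.

That example is tuned to one value of $n$. In the classical problems the property and the distribution are fixed first, and then the sample grows. We show that in this setting there is a universal constant after all, and that the constant is $e$.

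\subsection*{Main Results}

Let $X_1,X_2,\ldots$ be independent with a common law $\mu$ on an arbitrary measurable space. A \emph{hereditary property} is a measurable family $\CC$ of finite sequences that contains every subsequence of each of its members. We call the members \emph{feasible}, and we always assume that the one-term sequence $(X_1)$ is feasible with positive probability. Examples include monotone, unimodal and $d$-modal sequences, sequences that avoid a permutation pattern \citep{Al}, chains in a partial order, and points in convex position.

A policy decides whether to select $X_i$ on the basis of $X_1,\ldots,X_i$ and independent randomization, and it must keep the selected subsequence feasible. Let $V_n$ be the supremum over policies of the expected number of selections from $X_1,\ldots,X_n$. Let $L_n$ be the length of the longest feasible subsequence of $X_1,\ldots,X_n$, and set
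$$
M_n=\E[L_n],\qquad R_n=M_n/V_n\ge1,\qquad H_N=\sum_{n=1}^N\frac1n .
$$

\begin{Theorem}[Universal Prophet Inequality]\label{th:main}
For every hereditary property, every law $\mu$, and every $N\ge1$, one has
\begin{equation}\label{eq:main}
\sum_{n=1}^N\frac1n\log R_n\le H_N+1 .
\end{equation}
More generally, for every $\theta\ge1$ one has
\begin{equation}\label{eq:theta}
\sum_{n=1}^N\frac1n\log^+\frac{R_n}{\theta}\le\frac{H_N}{\theta}+1 .
\end{equation}
In particular,
$$
\liminf_{n\to\infty}R_n\le e ,
$$
and for $c\ge e$ the set $\{n:R_n\ge c\}$ has upper logarithmic density at most $e/c$.
\end{Theorem}

Thus a prophet ratio that converges has a limit of at most $e$. The reason is that the prophet can do well at one horizon only if the chooser does well at others.

\begin{Theorem}[Two-Horizon Inequality]\label{th:two}
For every hereditary property, every law $\mu$, and all $1\le n\le N$, one has
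\begin{equation}\label{eq:two}
M_n\log\Big(1+\frac Nn\Big)\le\sum_{j=1}^N\frac{V_j}{j}.
\end{equation}
\end{Theorem}

For example, a chooser with $n^2$ observations always obtains at least $\frac12-o(1)$ times as much as a prophet with $n$.

Over a wide range of growth rates, \eqref{eq:two} is the exact limit on what a prophet can do. Call $g:[0,\infty)\to[1,\infty)$ a \emph{slow profile} if it is nondecreasing, continuous, piecewise continuously differentiable on $(0,\infty)$, and satisfies
\begin{equation}\label{eq:slow}
\frac{g(u)}{(\log u)^3}\to\infty\quad\text{and}\quad\frac{d}{du}\{\log g(u)\}^2\to0\qquad\text{as }u\to\infty .
\end{equation}
Examples are $(1+u)^r$ for $r>0$ and $\exp(u^s)$ for $0<s<1/2$. For any positive nondecreasing function $g$ we put
$$
g^*(u)=\inf_{v>u}\ \frac1{v-u}\int_0^vg(t)\,dt .
$$

\begin{Theorem}[Exact Bound for Slow Growth]\label{th:exact}
Let $g$ be a slow profile. If $V_n\sim g(\log n)$, then $M_n\le(1+o(1))\,g^*(\log n)$. Conversely, there are a hereditary property and a law $\mu$ for which
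$$
V_n\sim g(\log n)\quad\text{and}\quad M_n\sim g^*(\log n)\qquad\text{as }n\to\infty .
$$
\end{Theorem}

\begin{Corollary}[Sharpness of the Constants]\label{co:sharp}
\leavevmode
\begin{itemize}
\item[(a)] A number is the limit of $R_n$ for some hereditary property and some law $\mu$ if and only if it belongs to $[1,e]$.
\item[(b)] Let $n$ be drawn from $\{1,\ldots,N\}$ with probabilities $1/(nH_N)$. There are a hereditary property and a law $\mu$ for which $\log R_n$ converges in distribution to the standard exponential law as $N\to\infty$.
\end{itemize}
\end{Corollary}

Part (b) shows that the coefficient $1/\theta$ in \eqref{eq:theta} is best possible for every $\theta$. It also shows that $\limsup R_n$ can be infinite, so the averaging in Theorem \ref{th:main} cannot be removed.

\medskip
\noindent{\sl Organization of the Proofs.}
\smallskip

Section \ref{se:two} proves Theorem \ref{th:two} by placing a partition function between the two sides of \eqref{eq:two}. In Section \ref{se:average} a real-variable lemma converts that inequality into Theorem \ref{th:main}. Section \ref{se:extremal} constructs the properties required by Theorem \ref{th:exact}, and Section \ref{se:profiles} obtains Corollary \ref{co:sharp} from three choices of $g$.

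In Section \ref{se:general} we give bounds for all large $n$ when $V_n$ grows regularly, and we extend the inequalities to random arrays and to observations with unequal distributions. Section \ref{se:open} records two questions that we leave open.

\section{Comparing Horizons: Proof of Theorem \ref{th:two}}\label{se:two}

For a finite sequence $\sigma$, let $p_k(\sigma)$ be the probability that $\sigma$ followed by $k$ fresh observations is feasible. We write $p_k=p_k(\emptyset)$ and
$$
\Phi_N(z)=\sum_{k=0}^N\binom Nk p_kz^k .
$$
Thus $\Phi_N(0)=1$, and $\Phi_N(1)$ is the expected number of feasible subsequences of $X_1,\ldots,X_N$.

\subsection*{A Policy That Samples a Gibbs Law}

The first step is to show that a sequential chooser can reproduce the Gibbs law whose partition function is $\Phi_N(z)$. On-line sampling of Gibbs laws on downward-closed families is also used by \citet{ANN}, for contention resolution. Recovering a partition function by integrating the mean size is familiar from the occupancy method of \citet{DJPR}.

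\begin{Lemma}[Gibbs Policy]\label{lm:gibbs}
For all $N\ge1$ and $0<z\le1$, one has
\begin{equation}\label{eq:gibbs}
\frac{z\Phi_N'(z)}{\Phi_N(z)}\le\sum_{j=1}^N\binom Njz^j(1-z)^{N-j}\,V_j .
\end{equation}
\end{Lemma}

\begin{proof}
Set
$$
Z_m(\sigma)=\sum_{k=0}^m\binom mkp_k(\sigma)z^k .
$$
This is zero if $\sigma$ is infeasible, and it is at least one otherwise. If $\sigma x$ denotes $\sigma$ with $x$ appended, then Pascal's rule gives
\begin{equation}\label{eq:rec}
Z_m(\sigma)=Z_{m-1}(\sigma)+z\int Z_{m-1}(\sigma x)\,\mu(dx).
\end{equation}
Deleting $x$ from a feasible sequence leaves a feasible sequence, so $p_k(\sigma x)\le p_k(\sigma)$. Hence
\begin{equation}\label{eq:her}
Z_{m-1}(\sigma x)\le Z_{m-1}(\sigma)\le Z_m(\sigma).
\end{equation}

Now play $N$ rounds. Suppose that $m$ rounds remain and that $\sigma$ has been selected. Toss a coin that shows heads with probability $z$. On tails, do nothing. On heads, take the next observation $x$ and select it with probability
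$$
Z_{m-1}(\sigma x)/Z_m(\sigma).
$$
This number is at most one by \eqref{eq:her}, and it vanishes if $\sigma x$ is infeasible.

The round produces a selection in $dx$ with probability $zZ_{m-1}(\sigma x)\mu(dx)/Z_m(\sigma)$. By \eqref{eq:rec}, it produces no selection with probability $Z_{m-1}(\sigma)/Z_m(\sigma)$. These ratios telescope, so the probability that the selections occur in exactly $k$ specified rounds, with values in $dx_1,\ldots,dx_k$, is
$$
\frac{z^kZ_0(x_1\cdots x_k)}{Z_N(\emptyset)}\,\mu(dx_1)\cdots\mu(dx_k).
$$
Here $Z_0$ is the indicator of $\CC$ and $Z_N(\emptyset)=\Phi_N(z)$. The number of selections therefore equals $k$ with probability $\binom Nkp_kz^k/\Phi_N(z)$, and its mean is the left side of \eqref{eq:gibbs}.

Finally, condition on all $N$ coin tosses. If there are $j$ heads, the procedure is a policy for a sample of size $j$, so its conditional mean is at most $V_j$.
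\end{proof}

We divide \eqref{eq:gibbs} by $z$ and integrate over $[0,1]$. Since
$$
\int_0^1\binom Njz^{j-1}(1-z)^{N-j}\,dz=\frac1j,
$$
we find
\begin{equation}\label{eq:upper}
\log\Phi_N(1)\le\sum_{j=1}^N\frac{V_j}j .
\end{equation}

\subsection*{Counting the Prophet's Subsequences}

A long feasible sequence contains many shorter ones, a fact that \citet{Ki} exploited for increasing subsequences. Give each feasible subsequence of $X_1,\ldots,X_n$ of length $k$ the weight $(N/n)^k$. The subsequences of a longest one already have total weight $(1+N/n)^{L_n}$. Moreover, for $N\ge n$ we have $\binom nk(N/n)^k\le\binom Nk$. Jensen's inequality now gives
\begin{equation}\label{eq:lower}
\Big(1+\frac Nn\Big)^{M_n}\le\E\Big[\Big(1+\frac Nn\Big)^{L_n}\Big]\le\sum_{k=0}^n\binom nk\Big(\frac Nn\Big)^kp_k\le\Phi_N(1).
\end{equation}
Together, \eqref{eq:upper} and \eqref{eq:lower} prove Theorem \ref{th:two}.

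\section{Averaging over Scales: Proof of Theorem \ref{th:main}}\label{se:average}

On a logarithmic time scale, Theorem \ref{th:two} bounds the prophet's value by the transform $g^*$ of the chooser's value. This transform and its connection with the number $e$ go back to \citet{HS}, who compared $g^*$ with $g$ in their work on meromorphic functions. We need a sharp integrated comparison, and we prove it directly.

\begin{Lemma}[Averaging Bound]\label{lm:average}
Let $G$ be positive and nondecreasing on $(0,U]$, and let $F\ge0$ be measurable with
\begin{equation}\label{eq:FG}
(v-u)F(u)\le\int_0^vG(t)\,dt\qquad\text{for all }0<u<v\le U .
\end{equation}
Then for every $\theta\ge1$ one has
$$
\int_0^U\log^+\frac{F(u)}{\theta G(u)}\,du\le\frac U\theta .
$$
\end{Lemma}

\begin{proof}
For real $k>0$, let $a(k)$ be the length of the initial interval $\{u\in(0,U]:G(u)<k\}$, and put
$$
b(k)=\frac1k\int_0^ka(\ell)\,d\ell .
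$$
Then $a$ is nondecreasing and $0\le b\le a\le U$. The function $b$ is locally absolutely continuous, with $b'(k)=\{a(k)-b(k)\}/k$ almost everywhere. Therefore
\begin{equation}\label{eq:tel}
\int_0^\infty\{a(k)-b(k)\}\,\frac{dk}k\le U .
\end{equation}

By Fubini's theorem, with $v=a(k)$ we have
$$
b(k)=\frac1k\int_0^U(k-G(t))^+\,dt=v-\frac1k\int_0^vG(t)\,dt .
$$
It follows that
\begin{equation}\label{eq:imp}
F(u)\ge k\quad\text{implies}\quad b(k)\le u .
\end{equation}
Indeed, this is clear if $v\le u$, and it follows from \eqref{eq:FG} if $v>u$.

Consequently, the set of $u$ for which $G(u)<k\le F(u)/\theta$ is contained in $[b(\theta k),a(k)]$. The monotonicity of $a$ gives $\theta\,b(\theta k)\ge b(k)+(\theta-1)a(k)$, so this set has measure at most $\{a(k)-b(k)\}/\theta$. Finally,
$$
\log^+\frac{F(u)}{\theta G(u)}=\int_0^\infty\mathbf 1\big(G(u)<k\le F(u)/\theta\big)\,\frac{dk}k .
$$
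We integrate this identity over $u$ and apply \eqref{eq:tel}.
\end{proof}

\subsection*{Final Argument for the Prophet Inequality}

Take $U=H_N$, let $H_0=M_0=0$, and for $1\le n\le N$ set
$$
G(u)=V_n\quad\text{and}\quad F(u)=M_{n-1}\qquad\text{when }H_{n-1}<u\le H_n .
$$
The function $G$ is nondecreasing because a chooser may ignore observations. To verify \eqref{eq:FG}, it suffices to show for $1\le m<N$ that
$$
(v-H_m)M_m\le\int_0^vG(t)\,dt\qquad\text{for }H_m\le v\le H_N .
$$
Both sides are linear between consecutive harmonic numbers, so we only need to consider $v=H_\ell$ with $m\le\ell\le N$. There the inequality follows from Theorem \ref{th:two}, since $H_\ell-H_m\le\log(\ell/m)$. Lemma \ref{lm:average} thus gives
$$
\sum_{n=2}^N\frac1n\log^+\frac{M_{n-1}}{\theta V_n}\le\frac{H_N}\theta .
$$

By deleting a uniformly chosen observation we see that $M_{n-1}\ge(1-1/n)M_n$. Replacing $M_{n-1}$ by $M_n$ therefore increases the last sum by at most
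$$
\sum_{n\ge2}\frac1n\log\frac n{n-1}\le\sum_{n\ge2}\frac1{n(n-1)}=1 .
$$
Since $R_1=1$, we have proved \eqref{eq:theta}. The case $\theta=1$ is \eqref{eq:main}, which implies the bound on the lower limit. For the density bound, take $\theta=c/e$ and note that $\log^+(R_n/\theta)\ge1$ whenever $R_n\ge c$.

\medskip
\noindent{\sl Remark.}
The chooser also competes with the first moment bound. If $k_n$ is the largest $k$ with $\binom nkp_k\ge1$, then $\Phi_N(1)\ge(N/n)^{k_n}$ for $N\ge n$, and the same proof gives $\sum_{n=2}^Nn^{-1}\log^+(k_{n-1}/V_n)\le H_N$. So, for every hereditary property, the first moment method overestimates by an average factor of at most $e$, and an on-line policy certifies this.

\section{Extremal Properties: Proof of Theorem \ref{th:exact}}\label{se:extremal}

The second condition in \eqref{eq:slow} implies that $\log g(u)=o(u^{1/2})$ and that $(\log g)'\to0$. It also implies, for each fixed $c$, that
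\begin{equation}\label{eq:flat}
g(v)\sim g(u)\quad\text{as }u\to\infty,\text{ uniformly for }|v-u|\le c\log g(u).
\end{equation}
To see this, note that $\{\log g(v)\}^2-\{\log g(u)\}^2=o(\log g(u))$ in this range, and divide by $\log g(v)+\log g(u)$.

The first assertion of the theorem is now immediate. If $V_n\sim g(\log n)$, then
$$
\sum_{j=1}^N\frac{V_j}j\sim\int_0^{\log N}g(t)\,dt .
$$
Given $v>\log n$, take $N=\lfloor e^v\rfloor\ge n$ in Theorem \ref{th:two}. Since $\log(1+N/n)\ge v-\log n$, we get
$$
M_n\le\frac{1+o(1)}{v-\log n}\int_0^vg(t)\,dt
$$
uniformly in $v$. This says that $M_n\le(1+o(1))g^*(\log n)$.

\subsection*{The Common Key Property}

For the converse we superimpose random codes of many different sizes. Random codes were used by \citet{RS} to build hard prophet problems of a given size. Here a single property has to be extremal for all large $n$.

Fix numbers $q_1,q_2,\ldots$ with
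\begin{equation}\label{eq:q}
\log q_i\ge1/i .
\end{equation}
At \emph{level} $i$ there are $K_i=\lceil q_i^{\,i^3}\rceil$ \emph{keys}. An observation is a countable family of independent indicators, one for each key, which tell us whether the observation \emph{fits} that key. It fits a key of level $i$ with probability $1/q_i$.

A finite sequence is feasible if, at every level, some key is fitted by all of its terms. This property is hereditary, and a single observation is feasible with probability at least $\prod_i\{1-\exp(-q_i^{\,i^3-1})\}>0$.

Put $u_0=0$ and $u_i=\log(q_1\cdots q_i)$, and define
$$
\gamma(u)=i^3\quad\text{for }u_{i-1}<u\le u_i .
$$
We also use the nondecreasing function
$$
B(k)=\int_0^\infty\Big(1-\frac{\gamma(u)}k\Big)^+du=\frac1k\sum_{i\ge1}(k-i^3)^+\log q_i .
$$
Roughly speaking, the chooser exhausts the freedom at level $i$ after $i^3$ selections, and from then on that level slows the selections by a factor of $q_i$. The prophet can spread the same freedom over the entire subsequence.

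\subsection*{Bounds for the Chooser}

\begin{Lemma}\label{lm:chooser}
For all $n\ge2$ and all integers $I\ge1$, the common key property satisfies
\begin{equation}\label{eq:Vup}
V_n\le I^3+I^2\log(25I^6\log n)+I+ne^{1-u_I}
\end{equation}
and
\begin{equation}\label{eq:Vlow}
V_n\ge I^3\Big\{\PP\big(\mathrm{Bin}(n,e^{-u_I})\ge I^3\big)-\sum_{i>I}\exp(-e^i)\Big\}.
\end{equation}
\end{Lemma}

\begin{proof}
Fix a policy. Call a key \emph{live} if all of the selected observations fit it, and let $s_i\ge1$ be the current number of live keys at level $i$. Let $Y_i$ be the number of these keys that the next observation fits. Given the past, the $Y_i$ are independent with distributions $\mathrm{Bin}(s_i,1/q_i)$. If the observation is selected, $s_i$ is replaced by $Y_i$.

Set $\eta=I^{-3}$ and $D=6I^3\log n$. Conditionally on the past we have $\E[(1+\eta)^{Y_i}]\le\exp(\eta s_i/q_i)$. Since $(1+\eta)\log(1+\eta)\ge\eta$, Markov's inequality gives
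$$
\PP\big(Y_i>(1+\eta)s_i/q_i+D\big)\le(1+\eta)^{-D}\le e^{-\eta D/2}=n^{-3}.
$$
The event that such an excess occurs for some observation and some level $i\le I$ has probability at most $In^{-2}$. It contributes at most $I$ to the expected number of selections.

Off this event, each selection replaces $s_i$ by at most $(1+\eta)s_i/q_i+D$. Because $(1+\eta)^{I^3}\le e$, after $I^3$ selections we have for every $i\le I$ that
$$
s_i\le e\,q_i^{-I^3}K_i+eI^3D\le2e+6eI^6\log n\le25I^6\log n .
$$
Each later selection is of one of two kinds. In the first kind, $Y_i\le e^{-1/I}s_i$ for some $i\le I$. The $s_i$ never increase and never fall below one, so there are at most $I^2\log(25I^6\log n)$ selections of this kind. In the second kind, $Y_i>e^{-1/I}s_i$ for all $i\le I$. By Markov's inequality and independence, an observation satisfies these inequalities with conditional probability at most
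$$
\prod_{i\le I}\frac{e^{1/I}}{q_i}=e^{1-u_I}.
$$
Summing over the $n$ observations completes the proof of \eqref{eq:Vup}.

For \eqref{eq:Vlow}, fix one key at each level $i\le I$. Select the first $I^3$ observations that fit all of these keys, but stop if a selection would violate feasibility. The number of candidates is $\mathrm{Bin}(n,e^{-u_I})$, and candidacy is independent of the higher levels. At a level $i>I$, the probability that $I^3$ candidates have no common key is
$$
\big(1-q_i^{-I^3}\big)^{K_i}\le\exp\big(-q_i^{\,i^3-I^3}\big)\le\exp(-e^i),
$$
by \eqref{eq:q} and the bound $i^3-I^3\ge i^2$.
\end{proof}

\subsection*{A Bound for the Prophet}

\begin{Lemma}\label{lm:prophet}
For all integers $1\le k\le n$, the common key property satisfies
$$
\PP(L_n<k)\le e^3\sum_{j=1}^k\Big(\frac{ek^2e^{B(j)}}{jn}\Big)^j .
$$
\end{Lemma}

\begin{proof}
Fix $I$. Let $W$ count the pairs consisting of a $k$-subset $A$ of $\{1,\ldots,n\}$ and a choice of one key at each level $i\le I$, such that every observation indexed by $A$ fits every chosen key.

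Consider two candidate pairs whose subsets share $j$ elements. Both succeed at level $i$ with probability $q_i^{-2k+j}$ if their keys at that level agree, and with probability $q_i^{-2k}$ otherwise. Hence, if $J$ is the size of the intersection of two independent uniform $k$-subsets, then
$$
\frac{\E[W^2]}{(\E[W])^2}=\E\Big[\prod_{i\le I}\Big(1+\frac{q_i^J-1}{K_i}\Big)\Big].
$$
The product equals one when $J=0$. When $J=j\ge1$, it is at most
$$
\prod_{i\ge1}\big(1+q_i^{\,j-i^3}\big)=e^{jB(j)}\prod_{i\ge1}\big(1+q_i^{-|j-i^3|}\big).
$$
The intervals $(i^3-i^2/2,\,i^3+i^2/2)$ are disjoint, so $|j-i^3|\ge i^2/2$ for all but at most one $i$. By \eqref{eq:q}, the last product is therefore at most $\exp(1+\sum_{i\ge1}e^{-i/2})\le e^3$. We also have
$$
\PP(J=j)\le\binom kj\Big(\frac kn\Big)^j\le\Big(\frac{ek^2}{jn}\Big)^j .
$$
Chebyshev's inequality now bounds $\PP(W=0)$ by the sum in the lemma, uniformly in $I$. The events $\{W>0\}$ decrease with $I$. Since there are only finitely many $k$-subsets, their intersection is $\{L_n\ge k\}$.
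\end{proof}

\subsection*{Matching a Prescribed Profile}

Given a slow profile $g$, let $w_i=\min\{u\ge0:g(u)\ge i^3\}$ for $i\ge0$, and choose
$$
\log q_i=\max\{w_i-w_{i-1},\,1/i\}.
$$
For large $i$ the function $\log g$ increases by at least $3/i$ between $w_{i-1}$ and $w_i$. Since $(\log g)'\to0$, we have $w_i-w_{i-1}\ge1/i$ for all large $i$. Thus $u_i-w_i$ is eventually constant, and \eqref{eq:flat} gives $\gamma(u)\sim g(u)$. The integrals of $\gamma$ and $g$ are then asymptotic to each other, so we also have $\gamma^*(u)\sim g^*(u)$.

Write $u=\log n$. In \eqref{eq:Vup} take the smallest $I$ with $u_I\ge u$. Then $I^3=\gamma(u)$, and $\log u=o(I)$ by the first condition in \eqref{eq:slow}. This gives $V_n\le(1+o(1))g(u)$.

In \eqref{eq:Vlow} take the largest $I$ with $u_I\le u-2\log g(u)$. Then $I^3\sim g(u)$ by \eqref{eq:flat}, while the binomial variable has mean at least $g(u)^2$. The expression in braces tends to one, and we conclude that $V_n\sim g(\log n)$.

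It remains to bound $M_n$ from below. Let $K=\gamma^*(u)$, and note that $K\ge\gamma(u)\to\infty$. If $v$ is the length of the interval on which $\gamma<K$, then $B(K)=v-K^{-1}\int_0^v\gamma(t)\,dt$. Exactly as in \eqref{eq:imp}, this gives $B(K)\le u$.

Fix $0<\epsilon<1$ and set $k=\lfloor(1-\epsilon)K\rfloor$. Wherever $k/3\le\gamma\le k$, the integrand of $B(K)$ exceeds that of $B(k)$ by at least $\epsilon/3$. Choose $w$ with $g(w)=k/2$. By \eqref{eq:flat}, for any fixed $c$ and all large $n$ we have $k/3\le\gamma\le k$ throughout $[w,w+c\log k]$. With $c=9/\epsilon$ we obtain
$$
B(k)\le u-3\log k,\qquad\text{that is,}\qquad k^3e^{B(k)}\le n .
$$
Lemma \ref{lm:prophet} then gives $\PP(L_n<k)\le e^3\sum_{j\ge1}(e/k)^j\to0$. Since $\epsilon$ is arbitrary, $M_n\ge(1-o(1))g^*(\log n)$. The matching upper bound was proved at the start of the section, so the proof of Theorem \ref{th:exact} is complete.

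\section{Intermezzo: Three Profiles and the Proof of Corollary \ref{co:sharp}}\label{se:profiles}

For each slow profile $g$, Theorem \ref{th:exact} supplies a property for which $R_n$ is asymptotic to $g^*(\log n)/g(\log n)$. We compute this ratio in three cases, writing $\Gamma(v)=\int_0^vg(t)\,dt$.

\subsection*{Powers}

If $g(u)=(1+u)^r$, then $\Gamma(v)\sim v^{r+1}/(r+1)$. The function $v^{r+1}/(v-u)$ is smallest at $v=(1+1/r)u$, so
$$
g^*(u)/g(u)\to(1+1/r)^r .
$$
As $r$ runs over $(0,\infty)$, these limits fill the interval $(1,e)$.

\subsection*{A Stretched Exponential}

If $g(u)=\exp(u^{1/3})$, then $\Gamma(v)\sim3v^{2/3}g(v)$. Write $v=u+3xu^{2/3}$. Uniformly for $0<x\le10$ we have
$$
\frac{\Gamma(v)}{v-u}\sim\frac{e^x}x\,g(u),
$$
and $e^x/x$ has the minimum value $e$. For $x>10$ we keep only the second half of $[u,v]$ to get
$$
\frac{\Gamma(v)}{v-u}\ge\frac12\,g(u+15u^{2/3})\sim\frac{e^5}2\,g(u).
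$$
Hence $g^*(u)/g(u)\to e$.

The limit $1$ occurs when every sequence is feasible, and Theorem \ref{th:main} excludes limits greater than $e$. This proves part (a).

\subsection*{A Staircase}

For $j=1,2,\ldots$ in turn, let $g$ equal $j!$ on a plateau of length $j^3$, and then let $\log g$ rise linearly to $\log\{(j+1)!\}$ on a ramp of length $j^2$. On the $j$th ramp the derivative of $(\log g)^2$ is $O(j^{-1}\log^2j)$. The $j$th plateau begins at a point $t_j\sim j^4/4$, so $g$ is a slow profile.

We have $\Gamma(t_j)=O(j^2\,j!)$. Indeed, the preceding ramp has length at most $j^2$ and height at most $j!$. The plateau and ramp before it have total length at most $2j^3$ and height at most $(j-1)!$. The rest has length $O(j^4)$ and height at most $(j-2)!$.

Let $u=t_j+xj^3$ with $0<x<1$. The choice $v=t_j+j^3$ gives
$$
\frac{g^*(u)}{g(u)}\le\frac{1+O(1/j)}{1-x}.
$$
In the other direction, if $u<v\le t_{j+1}$, then
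$$
\frac{\Gamma(v)}{j!\,(v-u)}\ge\frac{v-t_j}{v-u}\ge\frac{1+1/j}{1+1/j-x}.
$$
Beyond $t_{j+1}$ we have $g\ge(j+1)!$, so for $v>t_{j+1}$ the left side is at least the smaller of the last fraction and $j+1$. Therefore
$$
g^*(u)/g(u)\to1/(1-x)\qquad\text{as }j\to\infty,
$$
uniformly for $x$ in compact subsets of $(0,1)$.

The sum of $1/n$ over those $n$ for which $\log n$ lies in a given interval of $[0,\infty)$ differs from the length of the interval by $O(1)$. The ramps have density zero, and $t_{j+1}/t_j\to1$. So, under the weights $1/(nH_N)$, the point $\log n$ lies on a plateau with probability tending to one, and its relative position $x$ is asymptotically uniform. Since $-\log(1-x)$ is exponential when $x$ is uniform, this proves part (b).

\section{Generalizations and Specializations}\label{se:general}

\subsection*{Regular Growth}

When the on-line value grows regularly, no averaging is needed.

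\begin{Corollary}[Bounds for All Large $n$]\label{co:regular}
If $V_n\sim c(\log n)^r$ with $c,r>0$, then
$$
\limsup_{n\to\infty}R_n\le(1+1/r)^r,
$$
and this constant is best possible for every $r$. If $V_n\sim cn^\beta$ with $c,\beta>0$, then
\begin{equation}\label{eq:power}
\limsup_{n\to\infty}R_n\le\min_{x\ge1}\frac{x^\beta}{\beta\log(1+x)}<e .
\end{equation}
\end{Corollary}

\begin{proof}
Apply Theorem \ref{th:two} with $N=\lceil n^{1+1/r}\rceil$ in the first case and $N=\lceil xn\rceil$ in the second. The choice $x=e^{1/\beta}$ gives the strict inequality. Sharpness in the first case was shown in Section \ref{se:profiles}.
\end{proof}

No constant below $e$ serves for all properties with polynomial growth. To see this, fix $\alpha>1$, put $\beta=1/(\alpha+1)$, and take the common key property with $u_i=1+3\alpha\log i$. The bound \eqref{eq:Vup} with $I^3\sim(\alpha n)^\beta$ gives
$$
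V_n\le(1+1/\alpha+o(1))(\alpha n)^\beta .
$$
Since $\gamma(u)\ge e^{(u-1)/\alpha}$, we have $B(j)\le1+\alpha\log j-\alpha+\alpha/j$. For $k=\lfloor(e^{\alpha-3}n)^\beta\rfloor$, the $j$th summand in Lemma \ref{lm:prophet} is then at most $e^{\alpha-j}(j/k)^{(\alpha-1)j}$, and the sum tends to zero by dominated convergence. With Theorem \ref{th:two}, this shows that $M_n$ has order $n^\beta$ and that
$$
\liminf_{n\to\infty}R_n\ge\frac{(e^{\alpha-3}/\alpha)^{1/(\alpha+1)}}{1+1/\alpha}.
$$
The right side tends to $e$ as $\alpha\to\infty$.

\subsection*{Random Graphs and Arrays}

Suppose that each nonempty finite set $A$ of positive integers carries a random variable $X_A$. These variables are independent, and the law of $X_A$ depends only on $|A|$. A finite set $S$ of indices determines the array $(X_A:\emptyset\ne A\subseteq S)$, whose indices we relabel in increasing order. A hereditary property is now a measurable family of finite arrays that is closed under the deletion of an index.

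At time $i$ the chooser sees the variables $X_A$ with $\max A=i$ and decides whether to select $i$. This model covers hereditary properties of induced subgraphs of random graphs and hypergraphs, and of principal submatrices of random matrices.

\begin{Theorem}[Prophet Inequality for Arrays]\label{th:array}
Theorems \ref{th:main} and \ref{th:two}, and the upper bounds of Corollary \ref{co:regular}, hold for hereditary properties of arrays.
\end{Theorem}

\begin{proof}
In Lemma \ref{lm:gibbs}, let $\sigma$ be the array on the selected set $S$. For a new index $i$, let $x=(X_{A\cup\{i\}}:A\subseteq S)$. Given the past, $x$ has a law that depends only on $|S|$, and this law replaces $\mu$. Let $p_k(\sigma)$ be the probability that $\sigma$ is feasible after it is extended by $k$ indices with fresh variables.

The recursion \eqref{eq:rec} is unchanged. If we delete $i$ from a random extension of $\sigma x$, we get a random extension of $\sigma$ whose law does not depend on $x$. This gives \eqref{eq:her}, and the lemma follows as before. The remaining arguments use only heredity and the fact that all sets of $k$ indices carry arrays with the same law.
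\end{proof}

For cliques in the random graph $G(n,1/2)$ one has $V_n\sim\log_2n$ and $M_n\sim2\log_2n$ \citep[cf.][]{GM}. By the case $r=1$ of Corollary \ref{co:regular}, this familiar factor of two is the largest possible for any hereditary property whose on-line value is asymptotic to a multiple of $\log n$.

\subsection*{Unequal Distributions}

Now let $X_1,\ldots,X_n$ be independent with arbitrary laws, and let $\nu=\sum_i\PP((X_i)\in\CC)$. An observation can record its own index, so this includes the usual downward-closed prophet problem with zero-one values and a fixed order.

The role of the sample size is played by a thinning parameter. For $0<t\le1$, suppose that each observation is independently available with probability $t$, and that availability is revealed on arrival. Let $M(t)$ and $V(t)$ be the values of the prophet and the chooser.

\begin{Theorem}[Prophet Inequality under Thinning]\label{th:thin}
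If $\nu>1$, then for every $\theta\ge1$ one has
$$
\int_{1/\nu}^1\log^+\frac{M(t)}{\theta V(t)}\,\frac{dt}t\le\frac{2+\log\nu}\theta .
$$
\end{Theorem}

\begin{proof}
Write $X[A]$ for the subsequence indexed by $A$, and set
$$
Z_i(\sigma)=\sum_{A\subseteq\{i,\ldots,n\}}t^{|A|}\,\PP\big((\sigma,X[A])\in\CC\big),\qquad\Phi(t)=Z_1(\emptyset).
$$
Select an available $X_i=x$ with probability $Z_{i+1}(\sigma x)/Z_i(\sigma)$, which is at most one by heredity. The telescoping argument of Lemma \ref{lm:gibbs} shows that this policy has mean $t\Phi'(t)/\Phi(t)$. Hence $t\Phi'(t)/\Phi(t)\le V(t)$.

Heredity and independence give $\log\Phi(t)\le\nu t$. By taking the first available feasible observation, we get $V(1/\nu)\ge1-1/e>1/2$. If we give each available feasible subsequence of length $k$ the weight $(s/t)^k$, the argument for \eqref{eq:lower} gives $(1+s/t)^{M(t)}\le\Phi(s)$. For $1/\nu\le t<s\le1$, these bounds combine to give
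$$
M(t)\log\frac st\le\log\Phi(s)\le2V(1/\nu)+\int_{1/\nu}^sV(y)\,\frac{dy}y .
$$
Put $U=2+\log\nu$. For $u=2+\log(\nu t)$ in $[2,U]$, let $F(u)=M(t)$ and $G(u)=V(t)$. On $(0,2)$, let $F=0$ and $G=V(1/\nu)$. The function $G$ is nondecreasing because the chooser can thin the observations further, and the last display is \eqref{eq:FG}. Lemma \ref{lm:average} completes the proof.
\end{proof}

Thus, although a ratio of order $\log n/\log\log n$ is possible, no downward-closed problem can sustain a large ratio over more than a small fraction of its scales.

\section{Two Open Problems}\label{se:open}

We have not found the best constant for a fixed exponent $\beta$. For the square-root growth of the monotone and unimodal problems, the right side of \eqref{eq:power} is $2.485\ldots$, the number that appears in the bound of \citet{Ki} for increasing subsequences. The supremum of the limiting ratios among properties with $V_n\sim cn^{1/2}$ therefore lies between $\sqrt2$ and $2.486$. It would be interesting to determine it, either in general or for properties that depend only on the relative order of real observations.

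The second problem concerns how often the prophet can win by a large factor. For $c>e$, Theorem \ref{th:main} and Corollary \ref{co:sharp}(b) show that the supremum of the upper logarithmic density of $\{n:R_n\ge c\}$, taken over all hereditary properties and all laws, lies between $1/c$ and $e/c$. We do not know its exact value.

\end{document}
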